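\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{The size of universal embezzling states\\ for three or more parties}
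\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study states from which three or more parties can obtain, without communication and up
to an error $\eps$, every pure state of local dimension $d$. For large $d$ such a state has
at least $d^{c/\eps}$ qubits if $\eps$ is a small constant, and at least $\eps^{-cd^2}$
qubits if $\eps\le d^{-3}$. Hence there is no efficient universal embezzling family for
more than two parties, and for polynomially small errors the doubly exponential dimension
of the Leung--Toner--Watrous family is unavoidable.
\end{abstract}

\section{Preliminaries}

Embezzlement of entanglement was discovered by W.~van Dam and P.~Hayden \cite{dh}. They
constructed a bipartite state from which two parties can take any pure state of local
dimension $d$, up to an error $\eps$, without communicating and almost without changing the
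shared state. It consists of $O(\eps^{-2}\ln d)$ qubits. Bipartite universal embezzling
families were studied further in \cite{lw,ztg}, and the circuit complexity of embezzlement
in \cite{s}.

The construction of \cite{dh} depends on the Schmidt decomposition. D.~Leung, B.~Toner and
J.~Watrous \cite{ltw} proved that universal families exist for any number $m$ of parties.
They use a separate catalyst for each point of a net of target states, so the \emph{number
of qubits} is $\eps^{-O(d^m)}$. Infinite-dimensional limits of this family were
described in \cite{lsw}.

Whether more efficient universal families exist for $m\ge3$ was raised as an open problem
by D.~Leung and B.~Wang \cite[Section 1]{lw}. The only lower bound known to us is the
bipartite one, of order $\eps^{-1}\ln d$ qubits, which comes from the continuity of entropy
\cite{dh,ltw}. As functions of $d$, the two bounds are two exponentials apart.

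We prove that for $m\ge3$, large $d$ and small $\eps$ the number of qubits is at least
$$\exp\Bigl(c\,d^2\ln\Bigl(1+\frac{\ln d}{\eps d^2}\Bigr)\Bigr),$$
where $c>0$ is an absolute constant (Theorem \ref{main}, Corollary \ref{regimes}). This
holds even if the parties may destroy the shared state. For fixed $m$ and polynomially
small errors the optimal number of qubits is therefore $\exp(d^{\Theta(1)})$, as in
\cite{ltw}. For a fixed error it is at least $d^{c'/\eps}$, which is exponential in the
number of qubits of the target. We do not determine the exact power of $d$ in the first
case, nor the true order of growth in the second.

One would like to say that each target of a large family occupies its own part of the shared
state. The operators extracting different targets, however, need not commute, and
approximate commutation does not suffice: $M$ qubits with pairwise overlap $\eps$ fit in
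dimension $M^{O(1/\eps^2)}$ \cite{crsv}. We use the shared state itself as an isometry from
one party to the other two, iterate it along a binary tree, and replace each operator by an
$\ell_2$-normalized weighted sum of its copies at the leaves. The entropy does not change
and correlations decay slowly, while the commutators between different targets decay
exponentially, with no additive error.

Several ingredients are known. Normalized sums of local operators are the fluctuation
operators of quantum central limit theorems \cite{gvv}. Averaging over the modular group is
familiar from rotated Petz maps \cite{jrsww}. Our family of targets is built from the
quantum expanders of M.~Hastings \cite{h}, and is a variant of the separated families of
G.~Pisier \cite{p}. The final estimate of entropy adapts the conditioning argument of
\cite{rt} and \cite{bh}.

\medskip

We now fix the notation. Inner products are linear in the second variable. For operators,
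$\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ are the operator, Hilbert--Schmidt and trace
norms. The symbol $Y^\#$ stands for $Y$ or $Y^*$, chosen independently for different
operators. An operator on one factor of a tensor product acts as the identity on the other
factors.

We write $\Ent(\rho)=-\tr\rho\ln\rho$. If $\rho=\sum p_i\rho_i$ is a convex combination of
density matrices, then $\Ent(\rho)-\sum p_i\Ent(\rho_i)$ is the average relative entropy of
$\rho_i$ with respect to $\rho$. Thus the quantum Pinsker inequality gives
\begin{equation}\label{pinsker}
\Ent(\rho)-\sum p_i\Ent(\rho_i)\ge\frac12\Bigl(\sum p_i\|\rho_i-\rho\|_1\Bigr)^2 .
\end{equation}

Let $\cK_1,\cK_2,\cK_3$ be Hilbert spaces and $n$ a positive integer. A \emph{local tuple}
is a family $X=(X_u)$, indexed by $u=(j,i)\in\{1,2,3\}\times\{1,\dots,n\}$, in which
$X_{j,i}$ is a bounded operator on $\cK_j$. We say that $u=(j,i)$ belongs to the party $j$.
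Put $X^*=(X_u^*)$, and $X_j(w)=\sum_iw_iX_{j,i}$ for $w\in\C^n$. For a $3n\times3n$ matrix
$P$ and $\Theta\in\cK_1\otimes\cK_2\otimes\cK_3$ put
$$(PX)_u=\sum_vP_{uv}X_v,\qquad PX\Theta=\bigl((PX)_u\Theta\bigr)_u,\qquad
\|PX\Theta\|^2=\sum_u\|(PX)_u\Theta\|^2 .$$

\section{Universal states and pair states}

\begin{df}
Let $\cH_1,\dots,\cH_m$ be finite dimensional Hilbert spaces. A unit vector
$\Omega\in\bigotimes_j\cH_j$ is $(d,\eps)$-universal if for every unit vector
$\psi\in(\C^d)^{\otimes m}$ there are isometries $V_j:\cH_j\to\C^d\otimes\cG_j$ and a unit
vector $\Gamma\in\bigotimes_j\cG_j$ such that
$$\|(V_1\otimes\dots\otimes V_m)\Omega-\psi\otimes\Gamma\|\le\eps .$$
Let $q_m(d,\eps)$ be the least value of $\log_2\dim\bigotimes_j\cH_j$ for which such a
vector exists.
\end{df}

\begin{rem}\label{basic}\rm
\begin{enumerate}
\item[(a)] Embezzlement is the special case $\cG_j=\cH_j$, $\Gamma=\Omega$. By Stinespring's
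theorem the definition covers all local channels which produce $\psi$ with high fidelity.
Mixed shared states are covered as well: giving a purification to one party at most doubles
the number of qubits.

\item[(b)] The catalyst of \cite{ltw} for one target needs $O(\eps^{-2})$ registers of
dimension $d+1$ per party, and an $\eps/2$-net of targets can be chosen with at most
$(5/\eps)^{2d^m}$ points. Hence $\ln q_m(d,\eps)\le Cd^m\ln(1/\eps)$ for $d\ge2$ and
$\eps\le1/2$, with an absolute constant $C$.
\end{enumerate}
\end{rem}

Our targets will be parametrized by the following matrices.

\begin{df}
Let $\cZ_n$ be the set of real $n\times n$ matrices $Z$ with $\|Z-I\|\le1/10$. For
$Z\in\cZ_n$ define the block matrices
$$S=(S_{jl})=\begin{pmatrix}0&I&I\\ I&0&Z\\ I&Z^T&0\end{pmatrix},\qquad
R={\rm diag}(R_1,R_2,R_3),\qquad \theta=R^{-1}S,$$
where $R_j=(\sum_lS_{jl}S_{jl}^T)^{1/2}$. The matrices attached to $Z'$ are denoted by
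$S',R',\theta'$.
\end{df}

\begin{rem}\label{matrices}\rm
\begin{enumerate}
\item[(a)] We have $R_1^2=2I$, $R_2^2=I+ZZ^T$, $R_3^2=I+Z^TZ$, and the singular values of
$Z$ lie in $[0.9,1.1]$. Hence
$$I\le R\le\tfrac32I,\qquad \|S\|\le2.1,\qquad 5.62\,n\le\|S\|_2^2\le8n,$$
$$\|\theta_{jl}\|\le\tfrac34,\qquad \sum_l\theta_{jl}\theta_{jl}^T=I .$$

\item[(b)] The real symmetric matrix $S^2-R^2$ has norm at most $4$ and zero diagonal
blocks. Therefore, for a local tuple $X$, the sum
$$Q(X,\Theta)=\sum_{u,v}(S^2-R^2)_{uv}\ip{\Theta}{X_u^*X_v\Theta}$$
involves only products of operators of different parties. These commute, so
$Q(X,\Theta)=Q(X^*,\Theta)$. Consequently $|Q(X,\Theta)|\le4\|X^*\Theta\|^2$ and
$$\|SX\Theta\|^2-\|RX\Theta\|^2=\|SX^*\Theta\|^2-\|RX^*\Theta\|^2=Q(X,\Theta).$$
\end{enumerate}
\end{rem}

Universality enters the proof only through the next lemma. It is applied to \emph{pair
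states}, which are superpositions of a product state and states with exactly two excited
parties.

\begin{lem}\label{relation}
Let $\Omega\in\cH_1\otimes\cH_2\otimes\cH_3$ be $(d,\eps)$-universal, where $d>n$ and
$0<\eps\le10^{-4}$. Put $\mu=\sqrt{\eps/n}$. For every $Z\in\cZ_n$ there is a local tuple
$x$ on $\cH_1,\cH_2,\cH_3$ such that $\|x_j(w)\|\le\|w\|$ for all $j$ and $w$, and
$$n\le\|Rx\Omega\|^2\le7n,\qquad \|x^*\Omega-\mu Sx\Omega\|\le7\eps .$$
\end{lem}

\pf Let $|0\rangle,\dots,|n\rangle$ be orthonormal vectors in $\C^d$, and let $e$ be the
local tuple with $e_{j,i}=|i\rangle\langle0|$. Then $\sum e_u^*e_u\le3nI$ and
$\sum e_ue_u^*\le3I$. Put
$$\phi=|000\rangle,\qquad \chi=\frac\mu2\sum_{u,v}S_{uv}e_ue_v\phi,\qquad
\psi=\frac{\phi+\chi}{\sqrt{1+\|\chi\|^2}} .$$
We have $\|\chi\|^2=\mu^2\|S\|_2^2/2\le4\eps$, $e^*\phi=0$ and $e^*\chi=\mu Se\phi$. In each
term of $\chi$ exactly one party is in the state $|0\rangle$, so $\|e\chi\|^2=n\|\chi\|^2$.
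Therefore
$$\|e^*\psi-\mu Se\psi\|\le\mu\|Se\chi\|\le4.2\,\eps,\qquad
\|e^*\psi\|\ge\frac{\mu\|S\|_2}{\sqrt{1+4\eps}}\ge2.35\sqrt\eps .$$

Take $V=V_1\otimes V_2\otimes V_3$ for the target $\psi$ and put $\Psi=V\Omega$. The maps
$\Phi\mapsto e^*\Phi$ and $\Phi\mapsto e^*\Phi-\mu Se\Phi$ have norms at most
$\sqrt3+2.1\sqrt{3\eps}\le2$. Hence
$$\|e^*\Psi-\mu Se\Psi\|\le7\eps,\qquad \beta:=\|e^*\Psi\|\ge2.3\sqrt\eps .$$
Define $x_{j,i}=V_j^*e_{j,i}V_j$. Then $\|x_j(w)\|\le\|w\|$, $x_u\Omega=V^*e_u\Psi$ and
$x_u^*\Omega=V^*e_u^*\Psi$. This gives the two upper bounds in the statement, and also
$\|x^*\Omega\|\le\beta$.

If $u,v$ belong to different parties, then $x_ux_v=V^*e_ue_vV$. Thus
$$\beta\mu\|Sx\Omega\|\ge\re\ip{x^*\Omega}{\mu Sx\Omega}
=\re\ip{e^*\Psi}{\mu Se\Psi}\ge\beta^2-7\eps\beta .$$
So $2.1\mu\|Rx\Omega\|\ge\mu\|Sx\Omega\|\ge2.2\sqrt\eps$, which proves
$\|Rx\Omega\|\ge\sqrt n$. \eop

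Next we say when two parameters are to be regarded as different.

\begin{df}
Let $Z,Z'\in\cZ_n$. On triples $A=(A_1,A_2,A_3)$ of real $n\times n$ matrices define a
Euclidean norm and a linear map by
$$|A|^2=\sum_j\|R_j^{1/2}A_j(R_j')^{1/2}\|_2^2,\qquad
(\cM A)_j=\sum_l\theta_{jl}A_l(\theta_{jl}')^T .$$
We call $Z,Z'$ $\gamma$-separated if $|\cM A|\le(1-\gamma)|A|$ for all $A$.
\end{df}

\begin{lem}\label{gap}
Let $Z,Z'\in\cZ_n$ and $0<\delta\le1$. Assume that for all real $n\times n$ matrices $A$
\begin{equation}\label{intertwine}
\|ZA-AZ'\|_2^2+\|Z^TA-A(Z')^T\|_2^2\ge\delta^2\|A\|_2^2 .
\end{equation}
Then $Z,Z'$ are $\delta^2/1800$-separated.
\end{lem}

\pf The inner product of triples $B$ and $\cM A$ equals
$\sum_{j,l}\tr(B_j^TS_{jl}A_lS_{lj}')$, which is symmetric in $A$ and $B$. So $\cM$ is
self-adjoint and it suffices to estimate its eigenvalues. Let $\cM A=\lambda A$, normalized
by $\sum\|R_jA_j\|_2^2=1$.

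Consider the block rows $T_j=(S_{jl}A_l)_l$ and $P_j=(\theta'_{jl})_l$. We have
$P_jP_j^T=I$, $T_jP_j^T=\lambda R_jA_j$ and $\sum_j\|T_j\|_2^2=\sum_l\|R_lA_l\|_2^2=1$. Put
$B_j=\lambda R_jA_j(R_j')^{-1}$. The Pythagorean theorem gives
$$h^2:=1-\lambda^2=\sum_j\|T_j-T_jP_j^TP_j\|_2^2
=\sum_{j\ne l}\|S_{jl}A_l-B_jS_{jl}'\|_2^2,$$
where we take $h\ge0$. Since $B_1=\lambda A_1$, each of the matrices
$$A_2-\lambda A_1,\quad A_3-\lambda A_1,\quad A_1-B_2,\quad A_1-B_3,$$
$$ZA_3-B_2Z',\quad Z^TA_2-B_3(Z')^T$$
has Hilbert--Schmidt norm at most $h$. It follows that
$$\|\lambda ZA_1-A_1Z'\|_2\le3.2\,h,\qquad \|\lambda Z^TA_1-A_1(Z')^T\|_2\le3.2\,h .$$

Suppose that $h\le1/30$. From $1\le\frac32\sum\|A_j\|_2\le\frac92\|A_1\|_2+3h$ we get
$\|A_1\|_2\ge1/5$. If $\lambda\le0$, then
$\|\lambda ZA_1-A_1Z'\|_2\ge0.9\|A_1\|_2>3.2\,h$, which is impossible. So $\lambda>0$ and
$1-\lambda\le h^2$. As $\|A_1\|_2\le1$, we may replace $\lambda$ by $1$ in the last display
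if we replace $3.2$ by $4$. Now (\ref{intertwine}) yields $\delta^2/25\le32h^2$.

Thus $h^2\ge\delta^2/900$ whether or not $h\le1/30$, and $|\lambda|\le1-\delta^2/1800$. \eop

\begin{lem}\label{family}
There is $\gamma_0\in(0,1/8]$ such that for all sufficiently large $n$ divisible by $7$ and
all $0<\gamma\le\gamma_0$ the set $\cZ_n$ contains at least $\gamma^{-n^2/400}$ pairwise
$\gamma$-separated matrices.
\end{lem}

\pf Let $n=7\ell$. By the main theorem of \cite{h}, for all large $\ell$ there are unitary
$\ell\times\ell$ matrices $U_1,U_2$ such that the map
$A\mapsto\frac14\sum_g(U_gAU_g^*+U_g^*AU_g)$ has norm at most $0.9$ on the traceless
matrices with the norm $\|\cdot\|_2$. Let $C_1,\dots,C_4$ be the entrywise real and
imaginary parts of $U_1,U_2$. They are real contractions, and for real $A$
\begin{equation}\label{expander}
\sum_{g=1}^4\|[C_g,A]\|_2^2=\sum_{g=1}^2\|[U_g,A]\|_2^2
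\ge0.4\,\|A-\ell^{-1}(\tr A)I\|_2^2 .
\end{equation}

For a real $\ell\times\ell$ contraction $F$ let $H$ be the antisymmetric $7\times7$ block
matrix whose only nonzero blocks above the diagonal are
$$H_{1p}=I\quad(2\le p\le7),\qquad H_{2,g+2}=C_g\quad(1\le g\le4),\qquad H_{27}=F .$$
Put $D={\rm diag}(I,2I,\dots,7I)$ and $Z=I+(D+H)/140$. Since $\|D\|,\|H\|\le7$, we have
$Z\in\cZ_n$.

Let $Z,Z'$ come from $F,F'$ with $\|F-F'\|_2\ge t\sqrt\ell$, where $0<t\le1$. Take
$A=(A_{pq})$ with $\|A\|_2=1$ and denote the left side of (\ref{intertwine}) by $h^2$. Below
$O(h)$ refers to the norm $\|\cdot\|_2$, with absolute constants. Taking the sum and the
difference of the two matrices in (\ref{intertwine}) we get $[D,A]=O(h)$ and $HA-AH'=O(h)$.
By the first relation $A_{pq}=O(h)$ for $p\ne q$. The blocks $(1,p)$ of the second one then
give $A_{pp}=A_{11}+O(h)$, and the blocks $(2,p)$ give
$$[C_g,A_{11}]=O(h)\quad(1\le g\le4),\qquad FA_{11}-A_{11}F'=O(h).$$
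By (\ref{expander}), $A=aI+O(h)$ for some $a\in\R$. Hence $1\le|a|\sqrt{7\ell}+O(h)$ and
$|a|t\sqrt\ell=O(h)$, so that $t=O(h)$. By Lemma \ref{gap}, the matrices $Z,Z'$ are
$c_0t^2$-separated for an absolute constant $c_0>0$.

Take a maximal set of real contractions with mutual distances at least $t\sqrt\ell$, and let
$N$ be its cardinality. A standard Gaussian $\ell\times\ell$ matrix $\Xi$ satisfies
$\E\|\Xi\|\le2\sqrt\ell$, so $\Xi/(4\sqrt\ell)$ is a contraction with probability at least
$1/2$. Bounding the density by its maximum, we see that it lies in a given Hilbert--Schmidt
ball of radius $t\sqrt\ell$ with probability at most
$$(2\pi)^{-\ell^2/2}\,(2\pi e/\ell^2)^{\ell^2/2}\,(4t\ell)^{\ell^2}\le(7t)^{\ell^2}.$$
Hence $N\ge(14t)^{-\ell^2}$. Choose $t=\sqrt{\gamma/c_0}$. If $\gamma_0$ is small enough,
then $14t\le\gamma^{1/8}$, and $N\ge\gamma^{-\ell^2/8}\ge\gamma^{-n^2/400}$. \eop

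\section{Doubling of local operators}

\noindent\textbf{Notation}. In this section $\Omega$, $d$, $\eps$, $n\ge2$ and $\mu$ are as
in Lemma \ref{relation}, and $\rho_j$ is the reduced density matrix of $\Omega$ on $\cH_j$.
Replacing $\cH_j$ by the support of $\rho_j$, which preserves universality, we assume that
$\rho_j$ is invertible. In each $\cH_j$ fix an orthonormal eigenbasis $(|b\rangle)_b$ of
$\rho_j$, with eigenvalues $p_b$. For $\{j,l,l'\}=\{1,2,3\}$ the Schmidt decomposition
$$\Omega=\sum_b\sqrt{p_b}\,|b\rangle\otimes W_j|b\rangle$$
defines an isometry $W_j:\cH_j\to\cH_l\otimes\cH_{l'}$. The operator $W_j\rho_jW_j^*$ is the
reduced density matrix of $\Omega$ on $\cH_l\otimes\cH_{l'}$. For operators $A$ on $\cH_j$
and $Y$ on $\cH_l\otimes\cH_{l'}$ we have
\begin{equation}\label{transpose}
\ip{\Omega}{AY\Omega}=\tr\bigl(\rho_j^{1/2}A^T\rho_j^{1/2}\,W_j^*YW_j\bigr).
\end{equation}
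Let $\nu$ be the probability measure on $\R$ with density $(2\cosh(\pi t/2))^{-1}$. Its
Fourier transform is $1/\cosh$, that is,
\begin{equation}\label{sech}
\int g^{\ii t}\,d\nu(t)=\frac2{g+g^{-1}}\qquad(g>0).
\end{equation}
All spaces below are tensor products of copies of $\cH_1,\cH_2,\cH_3$ and $L_2(\nu)$. They
carry a natural complex conjugation, and $\overline Y$ denotes the complex conjugate of an
operator $Y$.

\begin{df}
An extension of $\Omega$ is a triple $J$ of isometries $J_j:\cH_j\to\cK_j$. Its vector is
$\Theta=(J_1\otimes J_2\otimes J_3)\Omega$. The compression of a local tuple $X$ on
$\cK_1,\cK_2,\cK_3$ is the local tuple $(J_j^*X_{j,i}J_j)$. Given $Z\in\cZ_n$ we define two
operations on pairs $(J,X)$.

The doubling $(J^+,X^+)$ is given, for $\{j,l,l'\}=\{1,2,3\}$ and $l<l'$, by
$$\cK_j^+=\cK_l\otimes\cK_{l'},\qquad J_j^+=\overline{(J_l\otimes J_{l'})W_j},\qquad
X^+_{j,i}=\overline{(\theta X)_{j,i}} .$$

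The twirl $(J^\circ,X^\circ)$ is given by
$$\cK_j^\circ=L_2(\nu;\cK_j),\qquad (J_j^\circ f)(t)=J_j\rho_j^{\ii t/2}f,$$
where $X_u^\circ$ is the operator of multiplication by the function
$t\mapsto((\mu R)^{\ii t}X)_u$.
\end{df}

\begin{rem}\label{ext}\rm
\begin{enumerate}
\item[(a)] The extensions $J^+$ and $J^\circ$ depend neither on $Z$ nor on $X$. We denote
their vectors by $\Theta^+$ and $\Theta^\circ$.

\item[(b)] The expectation in $\Theta$ of a product of operators of different parties equals
the expectation in $\Omega$ of the product of their compressions.

\item[(c)] The reduced density operator of $\Theta^+$ on $\cK_j^+$ is the conjugate of that
of $\Theta$ on $\cK_l\otimes\cK_{l'}$. So $\|\overline Y\Theta^+\|=\|Y\Theta\|$ for any
bounded $Y$ on $\cK_l\otimes\cK_{l'}$, where $\overline Y$ acts on $\cK_j^+$.

\item[(d)] Since $\rho_j^{\ii t/2}$ commutes with $\rho_j$, the operator $Y$ of
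multiplication by a bounded function $Y(t)$ on $\cK_j^\circ$ satisfies
$\|Y\Theta^\circ\|^2=\int\|Y(t)\Theta\|^2d\nu(t)$.
\end{enumerate}
\end{rem}

\noindent\textbf{Notation}. For $Z\in\cZ_n$ take $x$ from Lemma \ref{relation}. Start with
the identity extension and $X^{(0)}=x$, and obtain $X^{(k+1)}$ from $X^{(k)}$ by a doubling
followed by a twirl. Let $\Theta_k$ be the vector of the $k$-th extension and $x^{(k)}$ the
compression of $X^{(k)}$. By Remark \ref{ext}(a), the $k$-th extension is the same for all
$Z$.

\medskip

The first lemma says that $X^{(k)}$ stays correlated with $x$, while the adjoint of
$X^{(k)}$ stays small on $\Theta_k$.

\begin{lem}\label{signal}
Put $\alpha=\|Rx\Omega\|$. Then $\|x^*\Omega\|\le2\mu\alpha$, and for odd $k$ with
$16k\mu^2\le1$
$$\|RX^{(k)}\Theta_k\|\le2\alpha,\qquad \|RX^{(k)*}\Theta_k\|\le7\sqrt k\,\mu\alpha,$$
$$\re\ip{x^*\Omega}{Sx^{(k)}\Omega}\ge\tfrac12e^{-70\eps(k+1)}\mu\alpha^2 .$$
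\end{lem}

\pf By Lemma \ref{relation}, $\eps\le\mu^2\alpha^2$ and $7\eps\le0.07\mu\alpha$. Together
with Remark \ref{matrices}(b) this gives
$$\|x^*\Omega\|\le7\eps+\mu\|Sx\Omega\|\le0.07\mu\alpha+\mu(\alpha+2\|x^*\Omega\|).$$
As $\mu\le0.01$, the first assertion follows.

We now describe how the two operations act on compressions. On the finite dimensional space
of local tuples on $\cH_1,\cH_2,\cH_3$ consider the inner product
$$(y,z)=\sum_{j,i}\tr\bigl(\rho_j^{1/2}y_{j,i}^*\rho_j^{1/2}(Rz)_{j,i}\bigr)$$
and the operator $G$ given by $(Gy)_{j,i}=\mu\rho_j^{-1/2}(Ry)_{j,i}\rho_j^{1/2}$. Take the
tuples $w\otimes|b\rangle\langle b'|$ supported on one party $j$, where $w$ runs over an
orthonormal eigenbasis of $R_j$. They form an orthogonal basis. If $R_jw=rw$, such a tuple
has squared norm $r\sqrt{p_bp_{b'}}$ and is an eigenvector of $G$ with eigenvalue
$\mu r\sqrt{p_{b'}/p_b}$. So $G$ is positive definite, and expanding in this basis we find
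\begin{equation}\label{G}
(y,Gy)=\mu\|Ry\Omega\|^2,\qquad (y,G^{-1}y)=\mu^{-1}\|y^*\Omega\|^2 .
\end{equation}

Let $X$ have compression $z$. By (\ref{sech}) the compression of $X^\circ$ is
$$\int G^{\ii t}z\,d\nu(t)=\cF z,\qquad\mbox{where }\ \cF=2(G+G^{-1})^{-1}.$$
The compression of $X^+$ is $\cT z$, where
$(\cT z)_{j,i}=\overline{W_j^*(\theta z)_{j,i}W_j}$. The map $\cT$ is real-linear, and
$x^{(k)}=(\cF\cT)^kx$. Since $R\theta=S$, formula (\ref{transpose}) gives
\begin{equation}\label{sym}
\re\,(y,\cT z)=\re\sum_{u,v}S_{uv}\ip{\Omega}{y_uz_v\Omega}=\re\ip{y^*\Omega}{Sz\Omega}.
\end{equation}
This expression is symmetric in $y$ and $z$, because $S$ is symmetric with zero diagonal
blocks.

\medskip

\noindent\textsc{Upper estimates.} Put $\alpha_i=\|RX^{(i)}\Theta_i\|$ and
$\beta_i=\|RX^{(i)*}\Theta_i\|$. The matrices $(\mu R)^{\pm\ii t}$ are unitary and commute
with $R$, so by Remark \ref{ext}(d) the twirl changes neither of these two norms. By Remarks
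\ref{ext}(b),(c) and \ref{matrices}(b),
\begin{equation}\label{increment}
\alpha_{i+1}^2-\alpha_i^2=\beta_{i+1}^2-\beta_i^2=Q(X^{(i)},\Theta_i)
=Q(x^{(i)},\Omega)\le4\|x^{(i)*}\Omega\|^2 .
\end{equation}
For $i\ge1$ we have $x^{(i)}=\cF y$, where $y$ is the compression of the doubling of
$X^{(i-1)}$. In particular $\|Ry\Omega\|\le\alpha_i$. Since $\cF^2G^{-1}\le4G$, we obtain
from (\ref{G})
$$\|x^{(i)*}\Omega\|^2=\mu\,(y,\cF^2G^{-1}y)\le4\mu^2\|Ry\Omega\|^2\le4\mu^2\alpha_i^2 .$$
The resulting bound holds for $i=0$ too, by the first assertion. So (\ref{increment}) yields
$$\alpha_k^2\le e^{16k\mu^2}\alpha^2\le(1+32k\mu^2)\alpha^2\le4\alpha^2,$$
$$\beta_k^2=\beta_0^2+\alpha_k^2-\alpha^2\le(9+32k)\mu^2\alpha^2\le49k\mu^2\alpha^2 .$$

\noindent\textsc{Lower estimate.} By (\ref{sym}) the map $\cF\cT$ is self-adjoint for the
real inner product $(y,z)_\cF=\re\,(y,\cF^{-1}z)$. By (\ref{G}),
$$2\mu\,(x,x)_\cF=\mu^2\alpha^2+\|x^*\Omega\|^2\ge\mu^2\alpha^2 .$$
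Using Lemma \ref{relation}, Remark \ref{matrices}(b) and $\mu^2\le\eps\le\mu^2\alpha^2$ we
get
\begin{align*}
2\mu\,(x,\cF\cT x)_\cF&=\|x^*\Omega\|^2+\mu^2\|Sx\Omega\|^2-\|x^*\Omega-\mu Sx\Omega\|^2\\
&\ge2\mu\,(x,x)_\cF-16\mu^4\alpha^2-49\eps^2\ \ge\ 2\mu(1-65\eps)(x,x)_\cF .
\end{align*}
As $k+1$ is even, Jensen's inequality for the spectral measure of $x$ gives
$$\re\ip{x^*\Omega}{Sx^{(k)}\Omega}=(x,(\cF\cT)^{k+1}x)_\cF
\ge(1-65\eps)^{k+1}(x,x)_\cF .$$
It remains to note that $1-65\eps\ge e^{-70\eps}$. \eop

The bounds in the second lemma do not involve $\eps$.

\begin{lem}\label{commutators}
Let $X,X',X''$ be the $k$-th tuples attached to $Z,Z',Z''\in\cZ_n$. Let $j\in\{1,2,3\}$ and
let $w,w',w''$ lie in the unit ball of $\C^n$. Then
$$\bigl\|[X_j(w)^\#,[X_j'(w')^\#,X_j''(w'')^\#]]\bigr\|\le4\,(27/32)^k .$$
If $Z,Z'$ are $\gamma$-separated, then also
$$\bigl\|[X_j(w)^\#,X_j'(w')^\#]\Theta_k\bigr\|\le6n(1-\gamma)^k .$$
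\end{lem}

\pf Let $\zeta$ be the supremum of the norms of the double commutators over all
$j,w,w',w''$ and all choices of adjoints. For $k=0$ we have $\zeta\le4$. The twirl replaces
$X_j(w)$ pointwise by $X_j((\mu R_j)^{\ii t}w)$, so it does not increase $\zeta$. For the
doubling we have
$$\overline{X_j^+(w)}=\sum_{l\ne j}X_l(\theta_{jl}^T\overline w),$$
and likewise for $X',X''$. Terms with different $l$ commute. So a new double commutator is
the conjugate of a sum of two old ones, with coefficient vectors of norm at most $3/4$.
Thus $\zeta$ is multiplied by at most $2(3/4)^3=27/32$.

For the second estimate fix the choice of adjoints. Let $K_j$ be the $n\times n$ matrix
with operator entries $[X_{j,i}^\#,(X'_{j,i'})^\#]$, and put
$$\kappa^2=\sum_{j,i,i'}\bigl\|\bigl(R_j^{1/2}K_j(R_j')^{1/2}\bigr)_{ii'}\Theta\bigr\|^2,$$
where $\Theta$ is the vector of the current extension. For $k=0$ we have
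$\kappa^2\le\frac94\cdot3n^2\cdot4\le36n^2$. The twirl replaces $K_j$ pointwise by
$(\mu R_j)^{\pm\ii t}K_j(\mu R_j')^{\pm\ii t}$, the signs depending on the adjoints. By
Remark \ref{ext}(d) this preserves $\kappa$. Since $\theta,\theta'$ are real and different
parties commute, the doubling replaces $K_j$ by the entrywise conjugate of
$$\sum_l\theta_{jl}K_l(\theta_{jl}')^T .$$
The map $\cM$ keeps its norm when it is tensored with the identity of a Hilbert space. So by
Remark \ref{ext}(c) the doubling multiplies $\kappa$ by at most $1-\gamma$. After $k$ steps
$\kappa\le6n(1-\gamma)^k$. As $R,R'\ge I$, the Cauchy--Schwarz inequality completes the
proof. \eop

We summarize the construction in the form needed in the next section.

\begin{df}
Let $\rho$ be a density matrix on a finite dimensional space $\cH$. An $(s,\xi)$-system of
length $M$ for $\rho$ consists of a purification $\Theta\in\cH\otimes\cK$ of $\rho$,
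operators $A_1,\dots,A_M$ on $\cH$ and bounded operators $Y_1,\dots,Y_M$ on $\cK$ such that
\begin{enumerate}
\item[(i)] $\|A_a\|\le1$ and $\|Y_a^\#\Theta\|\le1$ for all $a$,
\item[(ii)] $\re\ip{\Theta}{A_aY_a\Theta}\ge\|A_a^*\Theta\|\,\|Y_a^*\Theta\|+s$ for all $a$,
\item[(iii)] $\|[Y_a^\#,Y_b^\#]\Theta\|\le\xi$ for $a\ne b$, and
$\|[Y_a^\#,[Y_b^\#,Y_{b'}^\#]]\|\le\xi$ for all $a,b,b'$.
\end{enumerate}
\end{df}

\begin{cor}\label{system}
Let $\cZ_n$ contain $3M$ pairwise $\gamma$-separated matrices, where $0<\gamma\le1/8$, and
let $k$ be an odd integer with
\begin{equation}\label{depth}
e^{-70\eps(k+1)}\ge120\sqrt k\,\mu .
\end{equation}
Then one of $\rho_1,\rho_2,\rho_3$ has an $(\eps/n^2,e^{-\gamma k})$-system of length $M$.
\end{cor}

\pf Condition (\ref{depth}) implies $16k\mu^2\le1$. Fix one of the $3M$ matrices and write
$X=X^{(k)}$, $\Theta=\Theta_k$. By Lemma \ref{signal} and the Cauchy--Schwarz inequality,
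$$\sum_u\re\ip{\Omega}{x_u(Sx^{(k)})_u\Omega}\ge60\sqrt k\,\mu^2\alpha^2,$$
$$\sum_u\|x_u^*\Omega\|\,\|(SX)_u^*\Theta\|
\le2\mu\alpha\cdot2.1\cdot7\sqrt k\,\mu\alpha\le30\sqrt k\,\mu^2\alpha^2 .$$
Since $\mu^2\alpha^2\ge\eps$, for some $u$ the term of the first sum exceeds the term of the
second by at least $10\eps/n$. For at least $M$ of the matrices this index $u$ belongs to
the same party $j$, and we keep $M$ such matrices.

Identify $\cH_j$ with its image in the $k$-th extension, and let $\cK$ be the tensor product
of the other two spaces of this extension. Then $\Theta\in\cH_j\otimes\cK$ purifies
$\rho_j$. For the $a$-th matrix put
$$A_a=x_u,\qquad Y_a=(10n)^{-1}(SX)_u .$$
Property (ii) follows from the choice of $u$ and Remark \ref{ext}(b). Property (i) holds
because $\|SX^\#\Theta\|\le4.2\,\alpha\le4.2\sqrt{7n}\le10n$. Finally,
$Y_a=(10n)^{-1}\sum_{l\ne j}X_l(w_l)$ for some vectors with $\|w_l\|\le1.1$. Different
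parties commute and $27/32\le1-\gamma\le e^{-\gamma}$, so (iii) follows from Lemma
\ref{commutators}. \eop

\section{Entropy of universal states}

We can now state our main result.

\begin{thm}\label{main}
There are absolute constants $c,\eps_0>0$ and $d_0$ with the following property. If
$d\ge d_0$, $0<\eps\le\eps_0$ and $\Omega\in\cH_1\otimes\cH_2\otimes\cH_3$ is
$(d,\eps)$-universal, then its reduced density matrices satisfy
$$\max_j\Ent(\rho_j)\ge\exp\Bigl(c\,d^2\ln\Bigl(1+\frac{\ln d}{\eps d^2}\Bigr)\Bigr).$$
\end{thm}

\begin{cor}\label{regimes}
Let $m\ge3$, $d\ge d_0$ and $0<\eps\le\eps_0$.
\begin{enumerate}
\item[(a)] If $\eps\ge d^{-2}\ln d$, then $q_m(d,\eps)\ge d^{\,c/(2\eps)}$.
\item[(b)] If $\eps\le d^{-3}$, then $\eps^{-cd^2/3}\le q_m(d,\eps)\le\eps^{-Cd^m}$.
\item[(c)] For fixed $m$ and $p>0$ we have $q_m(d,d^{-p})=\exp(d^{\Theta(1)})$ as
$d\to\infty$.
\end{enumerate}
Moreover, $q_m(d,\eps)\ge q_3(d^{\lfloor m/3\rfloor},\eps)$ for all $d\ge2$.
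\end{cor}

Indeed, let $1\le r\le m/3$ and merge the parties into three groups of at least $r$ members.
A $(d,\eps)$-universal vector becomes a tripartite $(d^r,\eps)$-universal vector. This gives
the last assertion, and for $r=1$ it reduces the lower bounds to $m=3$. They follow from
Theorem \ref{main}, since $\Ent(\rho_j)\le\log_2\dim\cH_j$, $\ln(1+v)\ge v/2$ for
$0\le v\le1$, and $(\eps d^2)^{-1}\ge\eps^{-1/3}$ for $\eps\le d^{-3}$. The upper bounds come
from Remark \ref{basic}(b).

\medskip

The proof of the theorem needs one more lemma, which converts the length of a system into
entropy.

\begin{lem}\label{entropy}
If $\rho$ has an $(s,\xi)$-system of length $M$, where $0<s\le1$ and $8M^2\xi\le s$, then
$\Ent(\rho)\ge2^{-15}s^4M$.
\end{lem}

\pf We measure $Y_1,\dots,Y_M$ weakly, one after another, and show that each measurement
lowers the average entropy on $\cH$.

Put $\tau=s/32$. At step $a$ let $H_a$ be one of the self-adjoint operators $(Y_a+Y_a^*)/2$
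and $(Y_a-Y_a^*)/(2\ii)$, chosen by an independent fair coin. Apply the measurement with
Kraus operators
$$L_\pm=\tfrac1{\sqrt2}(\cos\tau H_a\pm\sin\tau H_a),\qquad
L_\pm^2=\tfrac12(I\pm\sin2\tau H_a).$$
Fix $a$ and write $A=A_a$, $Y=Y_a$, $H=H_a$. Let $z$ be the record of the coins and outcomes
before step $a$. Denote by $\langle\cdot\rangle_z$ the expectation in the state conditioned
on $z$, and by $\rho_z$ the reduction of this state to $\cH$. For an operator $B$ on $\cK$
put $\Cov_z(B)=\langle AB\rangle_z-\langle A\rangle_z\langle B\rangle_z$.

For any density operator $\sigma$ we have
$\sum_\pm L_\pm\sigma L_\pm=\frac12\sum_\pm e^{\pm\ii\tau H}\sigma e^{\mp\ii\tau H}$.
Therefore
$$\E\langle\,\cdot\,\rangle_z=\E\ip{U\Theta}{\,\cdot\;U\Theta},\qquad
U=e^{\pm\ii\tau H_{a-1}}\cdots e^{\pm\ii\tau H_1},$$
where the signs are independent and uniform.

\medskip

\noindent\textbf{Claim.} \emph{Every such $U$ satisfies $\|(U^*BU-B)\Theta\|\le s/4$ for
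$B\in\{Y,Y^*\}$.}

\medskip

\noindent\textbf{Proof of Claim.} Join $I$ to $U$ by the path $U(t)$, $0\le t\le(a-1)\tau$,
with $U'(t)=\ii P(t)U(t)$, where $P(t)$ is piecewise constant with values $\pm H_b$, $b<a$.
For any bounded operator $T$,
$$U(t)^*TU(t)-T=-\ii\int_0^tU(r)^*[P(r),T]U(r)\,dr .$$
First take $T=[P(t),B]$ for a fixed $t$. By (iii) we have $\|T\Theta\|\le\xi$ and
$\|[P(r),T]\|\le\xi$, so $\|TU(t)\Theta\|\le(1+t)\xi\le2M\xi$. Now take $T=B$. We get
$\|(U^*BU-B)\Theta\|\le2M^2\xi\le s/4$. \eop

Since $U$ commutes with $A$, the Claim gives
$$\re\E\langle AY\rangle_z\ge\re\ip{\Theta}{AY\Theta}-s/4,\qquad
\E|\langle A\rangle_z|^2\le\E\langle AA^*\rangle_z=\|A^*\Theta\|^2,$$
$$\E|\langle Y\rangle_z|^2\le\E\langle YY^*\rangle_z\le(\|Y^*\Theta\|+s/4)^2,\qquad
\E\langle H^2\rangle_z\le(1+s/4)^2\le2 .$$
By (ii) and the Cauchy--Schwarz inequality, $\E|\Cov_z(Y)|\ge s/2$. Averaging also over the
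choice of $H$, we obtain $\E|\Cov_z(H)|\ge s/4$.

For a real function $f$ we have $|\Cov_z(f(H))|\le2\langle|f(H)|\rangle_z$, because $A$ is a
contraction commuting with $H$. Apply this to $f(t)=\sin2\tau t-2\tau t$, which satisfies
$|f(t)|\le2\tau^2t^2$. We get
$$\E|\Cov_z(\sin2\tau H)|\ge\frac{\tau s}2-8\tau^2=2^{-7}s^2 .$$
Given $z$ and $H$, let $p_\pm$ be the probabilities of the outcomes at step $a$ and
$\rho_\pm$ the resulting states on $\cH$. Then $\rho_z=p_+\rho_++p_-\rho_-$ and
$$|\Cov_z(\sin2\tau H)|=\Bigl|\sum_\pm\pm p_\pm\tr A(\rho_\pm-\rho_z)\Bigr|
\le\sum_\pm p_\pm\|\rho_\pm-\rho_z\|_1 .$$
By (\ref{pinsker}) and Jensen's inequality, step $a$ lowers the expected entropy on $\cH$ by
at least $\frac12(2^{-7}s^2)^2$. The entropy starts at $\Ent(\rho)$ and stays nonnegative,
so summing over $a$ proves the lemma. \eop

\noindent\textbf{Proof of Theorem \ref{main}.} We take $\eps_0\le10^{-4}$ small and $d_0$
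large. Let $n$ be the largest multiple of $7$ smaller than $d$, and put
$$K=\frac{\ln n}\eps,\qquad v=\frac K{n^2},\qquad \Lambda=n^2\ln(1+v),\qquad
\gamma=\frac{\gamma_0}{\sqrt{1+v}},\qquad s=\frac\eps{n^2} .$$
Since $K\ge10^4$, there is an odd $k$ with $K/400\le k\le K/280-1$. The left side of
(\ref{depth}) is then at least $n^{-1/4}$ and the right side is at most
$120\sqrt{\ln n/(280n)}$. So (\ref{depth}) holds if $d_0$ is large.

Let $c_1=\gamma_0/800$. Lemma \ref{family} provides at least
$e^{\Lambda/800}\ge e^{c_1\Lambda}$ pairwise $\gamma$-separated matrices. From
$\ln(1+v)\le v/\sqrt{1+v}$ we also get $\gamma k\ge2c_1\Lambda$.

Next we check that powers of $s$ are negligible. If $v\le1$, then $\Lambda\ge K/2$ and
$$\frac{\ln(1/s)}\Lambda\le2\eps\,\bigl(2+\ln(1/\eps)\bigr).$$
If $v>1$, then $1/s\le vn^4$ and
$$\frac{\ln(1/s)}\Lambda\le\frac{6\ln n+1}{n^2} .$$
So for suitable $\eps_0$ and $d_0$ we have $\ln(1/s)\le c_1\Lambda/12$ in both cases.

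Put $M=\lfloor\frac13\sqrt s\,e^{c_1\Lambda}\rfloor$. Then
$M\ge\frac16\sqrt s\,e^{c_1\Lambda}$, $3M\le e^{c_1\Lambda}$ and $8M^2e^{-\gamma k}\le s$.
By Corollary \ref{system} and Lemma \ref{entropy}, and since $s\le10^{-4}$,
$$\max_j\Ent(\rho_j)\ge2^{-15}s^4M\ge s^6e^{c_1\Lambda}\ge e^{c_1\Lambda/2} .$$
Finally, $n\ge d/2$ and $n^{-2}\ln n\ge d^{-2}\ln d$. Hence
$\Lambda\ge\frac14d^2\ln\bigl(1+\frac{\ln d}{\eps d^2}\bigr)$, and the theorem holds with
$c=c_1/8$. \eop

\begin{thebibliography}{99}

\bibitem{bh} F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, \emph{Quantum de Finetti theorems under
local measurements with applications}, Comm. Math. Phys. 353 (2017), 469--506.

\bibitem{crsv} R.~Chao, B.~W.~Reichardt, C.~Sutherland, T.~Vidick, \emph{Overlapping
qubits}, arXiv:1701.01062.

\bibitem{dh} W.~van Dam, P.~Hayden, \emph{Universal entanglement transformations without
communication}, Phys. Rev. A 67 (2003), 060302; arXiv:quant-ph/0201041.

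\bibitem{gvv} D.~Goderis, A.~Verbeure, P.~Vets, \emph{Non-commutative central limits},
Probab. Theory Related Fields 82 (1989), 527--544.

\bibitem{h} M.~B.~Hastings, \emph{Random unitaries give quantum expanders}, Phys. Rev. A 76
(2007), 032315; arXiv:0706.0556.

\bibitem{jrsww} M.~Junge, R.~Renner, D.~Sutter, M.~M.~Wilde, A.~Winter, \emph{Universal
recovery maps and approximate sufficiency of quantum relative entropy}, Ann. Henri
Poincar\'e 19 (2018), 2955--2978.

\bibitem{ltw} D.~Leung, B.~Toner, J.~Watrous, \emph{Coherent state exchange in multi-prover
quantum interactive proof systems}, Chicago J. Theoret. Comput. Sci. (2013);
arXiv:0804.4118.

\bibitem{lw} D.~Leung, B.~Wang, \emph{Characteristics of universal embezzling families},
Phys. Rev. A 90 (2014), 042331; arXiv:1311.6842.

\bibitem{lsw} L.~van Luijk, A.~Stottmeister, H.~Wilming, \emph{Multipartite embezzlement of
entanglement}, arXiv:2409.07646.

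\bibitem{p} G.~Pisier, \emph{Quantum expanders and geometry of operator spaces}, J. Eur.
Math. Soc. 16 (2014), 1183--1219.

\bibitem{rt} P.~Raghavendra, N.~Tan, \emph{Approximating CSPs with global cardinality
constraints using SDP hierarchies}, Proc. SODA 2012, 373--387.

\bibitem{s} T.~Schwartzman, \emph{The complexity of entanglement embezzlement},
arXiv:2410.19051.

\bibitem{ztg} E.~Zanoni, T.~Theurer, G.~Gour, \emph{Complete characterization of
entanglement embezzlement}, Quantum 8 (2024), 1368.

\end{thebibliography}

\end{document}
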